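\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}{Example}

\def\E{\mathbf{E}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\mg{\mathcal{G}}
\def\mm{\mathcal{M}}
\def\ml{\mathcal{L}}

\begin{document}

\title{$k$-Crossings and $k$-Nestings: Symmetry of Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over matchings, set partitions and linked cycles, the numbers of
$2$-crossings and $2$-nestings have a symmetric joint distribution, and so
do the sizes of the largest crossing and the largest nesting. We ask how much
of this symmetry holds for the numbers of $k$-crossings and $k$-nestings. We
prove that all joint moments of degree at most two are symmetric, for all $k$
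simultaneously, over the graphs with a given number of arcs and given sets of
lefthand and righthand endpoints. This covers the three structures above as
well as linked partitions, and it follows from an invariance theorem for pairs
of chains in moon polyominoes. The degree two cannot be raised, and for no
$k\ge3$ are the two numbers equidistributed over all matchings of large size.
Nevertheless, for matchings with prescribed endpoints the symmetric joint
distribution is recovered in the Gaussian limit.
\end{abstract}

\section{Introduction}

Many combinatorial structures can be drawn as a simple graph on
$[n]=\{1,2,\dots,n\}$, with the vertices on a line and the edges as arcs above
it. An arc is written $(i,j)$ with $i<j$; its \emph{lefthand endpoint} is $i$
and its \emph{righthand endpoint} is $j$. The arcs
$(i_1,j_1),\dots,(i_k,j_k)$ form a \emph{$k$-crossing} if
$$i_1<i_2<\cdots<i_k<j_1<j_2<\cdots<j_k,$$
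and a \emph{$k$-nesting} if
$$i_1<i_2<\cdots<i_k<j_k<\cdots<j_2<j_1.$$
Let $cr_k(G)$ and $ne_k(G)$ be the numbers of $k$-crossings and $k$-nestings
of a graph $G$.

Two kinds of symmetry between these statistics are known. The first concerns
$k=2$. De Sainte-Catherine \cite{SC} showed that $cr_2$ and $ne_2$ are
equidistributed over matchings. Klazar \cite{Klazar} showed that their joint
distribution is symmetric, and Kasraoui and Zeng \cite{KZ} extended this to set
partitions with given endpoints. The second concerns the largest $k$ for which
a $k$-crossing, or a $k$-nesting, exists. These two numbers have a symmetric
joint distribution by a theorem of Chen, Deng, Du, Stanley and Yan
\cite{CDDSY}. Chen, Wu and Yan \cite{CWY} proved the first symmetry for linked
partitions, whose noncrossing version comes from Dykema's work in free
probability \cite{Dykema}. They also introduced linked cycles, over which both
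symmetries hold. Later both were placed in the theory of fillings of Ferrers
shapes and moon polyominoes. See Kasraoui \cite{Kasraoui} for the first, and
Jonsson \cite{Jonsson}, Krattenthaler \cite{Kratt}, de Mier \cite{deMier} and
Rubey \cite{Rubey} for results related to the second.

The two symmetries are fragments of one question: can $cr_k$ and $ne_k$ be
interchanged? The first answers it for $k=2$, and the second records only
whether the two numbers vanish. For $k=3$ the distributions already differ over
matchings with six arcs, as observed by Noy (see \cite{deMier}). We know of no
earlier symmetry for the values of $cr_k$ and $ne_k$ with $k\ge 3$, over all
matchings, beyond the equality of their means. The following notion turns out
to be the appropriate one.

\begin{defi}
A finite set $\mg$ of graphs is \emph{quadratically symmetric} if for all
$k,l\ge2$,
$$
\sum_{\mg} cr_k=\sum_{\mg} ne_k,\qquad
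\sum_{\mg} cr_k\,cr_l=\sum_{\mg} ne_k\,ne_l,\qquad
\sum_{\mg} cr_k\,ne_l=\sum_{\mg} ne_k\,cr_l .
$$
\end{defi}

In other words, the means and the covariance matrix of
$(cr_2,ne_2,cr_3,ne_3,\dots)$ are unchanged when crossings and nestings are
interchanged.

Our main result, Theorem \ref{main}, is that the graphs with a given number of
arcs and given sets of lefthand and righthand endpoints form a quadratically
symmetric set. Section 2 contains the enumerative fact behind it: the number of
pairs of chains in a moon polyomino, counted by their lengths and by the size
of their intersection, does not depend on the order of the rows and columns.
In Section 3 we deduce the main theorem and specialize it to matchings, set
partitions, linked cycles and linked partitions. Examples show that neither
moments of degree three nor prescribed multiplicities of endpoints can be
allowed. Section 4 treats the distributions themselves. We prove that for every
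$k\ge3$ the statistics $cr_k$ and $ne_k$ have different distributions over the
matchings of $[2n]$ once $n$ is large. We then prove a central limit theorem
for matchings with prescribed endpoints, in which the limit has a symmetric
joint distribution. This last result is less general than the identities. It
requires $k$ to be bounded, and we show the limit to be nondegenerate only when
a positive proportion of the arcs pass over a common point.

\section{Pairs of chains}

In this section we count pairs of chains, first in two rectangles that form a
cross and then in an arbitrary moon polyomino.

Let $I$ and $J$ be finite linearly ordered sets. An element $(i,j)$ of
$I\times J$ is the \emph{cell} in column $i$ and row $j$. A set of cells
$(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\cdots<i_k$ is an \emph{increasing
$k$-chain} if $j_1<\cdots<j_k$, and a \emph{decreasing $k$-chain} if
$j_1>\cdots>j_k$. We refer to increasing and decreasing as the two
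\emph{directions}. The empty set is a $0$-chain of either direction.

\subsection{Chains in a cross}

Take a rectangle with $A$ columns and $B$ rows, called the \emph{core}. Adding
$p$ columns before it and $p'$ columns after it gives a rectangle $R$. Adding
instead $q$ rows before it and $q'$ rows after it gives a rectangle $R'$. We
call $(R,R')$ a \emph{cross}. The dimensions of $R$ and $R'$ determine $A$,
$B$, $p+p'$ and $q+q'$, but they do not determine $p$ and $q$.

\begin{prop}\label{same}
The number of pairs $(C,C')$, where $C$ is an increasing $k$-chain in $R$,
$C'$ is an increasing $l$-chain in $R'$ and $|C\cap C'|=r$, depends only on
$k,l,r$ and the dimensions of $R$ and $R'$. The same holds for two decreasing
chains.
\end{prop}

\begin{proof}
Reversing the rows reduces the second statement to the first. The increasing
chains in an $a\times b$ rectangle have the generating polynomial
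$$K_x(a,b)=\sum_{j\ge0}\binom aj\binom bj x^j .$$
It is symmetric in $a$ and $b$, and
\begin{equation}\label{kernel}
\sum_{b\ge0}K_x(a,b)u^b=\frac{\phi_x(u)^a}{1-u},
\qquad\text{where}\quad \phi_x(u)=1+\frac{xu}{1-u}.
\end{equation}
Define
$$W_{p,q}=\sum_{a,b\ge0}K_x(a+p,b)\,K_y(a,b+q)\,s^at^b .$$

We first show that $W_{p,q}$ is a geometric progression in $p$ and in $q$.
Use \eqref{kernel} to write $K_x(a+p,b)$ as a coefficient of $u^b$, and then
sum over $a$ by \eqref{kernel} again. This gives
$$
W_{p,q}=\sum_{b\ge0}t^b\,[u^b]\;
\frac{\phi_x(u)^p\,H(u)^q}{(1-u)(1-s\phi_x(u))}\;H(u)^b,
\qquad H(u)=\phi_y\big(s\phi_x(u)\big).
$$
Here all series in $u$ have coefficients in $\mathbb{Q}[x,y][[s]]$. The
Lagrange inversion formula \cite{Gessel} states that for any power series
$G(u)$,
$$\sum_{b\ge0}t^b\,[u^b]\,G(u)H(u)^b=\frac{G(u_0)}{1-tH'(u_0)},$$
where $u_0$ is the unique power series in $t$ with $u_0=tH(u_0)$. Since $u_0$
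does not involve $p$ or $q$, we obtain
\begin{equation}\label{geometric}
W_{p,q}=W_{0,0}\;\phi_x(u_0)^p\,H(u_0)^q .
\end{equation}

Now consider the sum over all pairs of increasing chains
$$
\sum_{C\subseteq R,\ C'\subseteq R'}x^{|C|}y^{|C'|}(1+w)^{|C\cap C'|}
=\sum_{D}w^{|D|}\sum_{C\supseteq D,\ C'\supseteq D}x^{|C|}y^{|C'|},
$$
where $D$ runs over the increasing chains in the core. The term $D=\emptyset$
equals $K_x(A+p+p',B)\,K_y(A,B+q+q')$.

Let $|D|=d\ge1$. The columns of $D$ cut the other columns of the core into
consecutive groups of sizes $a_0,\dots,a_d\ge0$, with sum $A-d$. Its rows cut
the other rows into groups of sizes $b_0,\dots,b_d\ge0$, with sum $B-d$. These
two sequences are arbitrary and determine $D$. The chains $C$ and $C'$ are
completed independently in each of the $d+1$ gaps of $D$. The first gap
contributes $K_x(a_0+p,b_0)K_y(a_0,b_0+q)$. The last contributes
$K_x(a_d+p',b_d)K_y(a_d,b_d+q')$. Every other gap contributes
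$K_x(a_i,b_i)K_y(a_i,b_i)$. Hence the chains $D$ of size $d$ contribute
$$(xyw)^d\,[s^{A-d}t^{B-d}]\;W_{p,q}\,W_{0,0}^{\,d-1}\,W_{p',q'} .$$
By \eqref{geometric}, this involves $p,p',q,q'$ only through $p+p'$ and
$q+q'$.
\end{proof}

Two chains of opposite directions have at most one cell in common. In this
case we express the count as the trace of an operator that does not raise the
degree of a polynomial. Such triangular operators are a familiar device in the
study of Markov chains; see for example \cite{DKS}.

\begin{prop}\label{opposite}
The conclusion of Proposition \ref{same} also holds when $C$ and $C'$ have
prescribed opposite directions.
\end{prop}

\begin{proof}
The total number of pairs depends only on the dimensions. So we may assume
$k,l\ge1$ and count the pairs that have a common cell.

Put $L=A+p+p'$ and $L'=B+q+q'$, and number the rows and columns of each
rectangle starting from $0$. Let $f(\alpha,b)$ be the number of choices of $C$
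through the cell $(\alpha,b)$ of $R$. Let $g(a,\beta)$ be the number of choices
of $C'$ through the cell $(a,\beta)$ of $R'$. The number to be computed is
\begin{equation}\label{trace}
\sum_{a=0}^{A-1}\sum_{b=0}^{B-1}f(a+p,b)\,g(a,b+q).
\end{equation}

Let $V_m$ be the space of real functions on $\{0,\dots,m-1\}$. The
\emph{degree} of such a function is the least degree of a polynomial that
represents it. Define $F:V_B\to V_L$ and $G:V_A\to V_{L'}$ by
$$(F\psi)(\alpha)=\sum_b f(\alpha,b)\psi(b),\qquad
(G\psi)(\beta)=\sum_a g(a,\beta)\psi(a).$$
These maps depend only on $k$, $l$, the directions and the dimensions.

We claim that $F$ and $G$ do not raise degrees. Changing the direction of $C$
replaces $\alpha$ by $L-1-\alpha$, and $G$ has the same form as $F$ with rows
and columns exchanged. So it suffices to treat $F$ for increasing chains. Then
$$
f(\alpha,b)=\sum_{i=0}^{k-1}\binom{\alpha}{i}\binom{L-1-\alpha}{k-1-i}
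\binom bi\binom{B-1-b}{k-1-i}.
$$
Classifying two subsets of a $b$-set by the size $i+c$ of their union gives
$\binom bj\binom bi=\sum_c\binom jc\binom{i+c}{j}\binom{b}{i+c}$. Therefore
$$
\sum_{b=0}^{B-1}\binom bj\binom bi\binom{B-1-b}{k-1-i}
=\sum_{c=0}^{j}\binom jc\binom{i+c}{j}\binom{B}{k+c}.
$$
The right side is a polynomial in $i$ of degree at most $j$, hence a linear
combination of the $\binom ie$ with $e\le j$. By Vandermonde's identity,
$$
\sum_{i=0}^{k-1}\binom ie\binom{\alpha}{i}\binom{L-1-\alpha}{k-1-i}
=\binom{\alpha}{e}\binom{L-1-e}{k-1-e}
$$
for $e<\min(k,L)$, and the sum is zero for larger $e$. Thus $F$ maps
$\binom bj$ to a function of degree at most $j$, which proves the claim.

Define $E_p:V_L\to V_A$ by $(E_p\psi)(a)=\psi(a+p)$, and define
$E'_q:V_{L'}\to V_B$ in the same way. The sum \eqref{trace} is the trace of
$E'_qGE_pF$. None of the four factors raises degrees, while $E_p-E_0$ and
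$E'_q-E'_0$ lower degrees and annihilate constants. Hence
$E'_qGE_pF-E'_0GE_0F$ is nilpotent. So \eqref{trace} equals the trace of
$E'_0GE_0F$, which does not involve $p$ or $q$.
\end{proof}

\textsc{Remark}. Invariance under sliding the arms of a cross is known for the
full distributions in certain exactly solvable vertex, polymer and last passage
models, by work of Borodin, Gorin and Wheeler \cite{BGW} and of Dauvergne
\cite{Dauvergne}. Those results rely on special weights. The two propositions
above concern only two chains, and they need no such weights.

\subsection{Fillings of moon polyominoes}

\begin{defi}
A set $\Lambda\subseteq I\times J$ is a \emph{moon polyomino} if each row of
$\Lambda$ is an interval of $I$, each column of $\Lambda$ is an interval of
$J$, and of any two rows one contains the other. Empty rows and columns are
allowed. A \emph{rearrangement} of $\Lambda$ is a change of the linear orders
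on $I$ and $J$ after which $\Lambda$ is still a moon polyomino.
\end{defi}

A chain $C$ is a \emph{chain of $\Lambda$} if every cell that shares its column
with a cell of $C$ and its row with a cell of $C$ belongs to $\Lambda$. This
is equivalent to the usual condition that the smallest rectangle containing
$C$ lies in $\Lambda$.

\begin{thm}\label{pairs}
Fix $k,l,r\ge0$ and two directions. The number of pairs $(C,C')$ of chains of
$\Lambda$ with these directions and with $|C|=k$, $|C'|=l$, $|C\cap C'|=r$ is
invariant under rearrangement.
\end{thm}

\begin{proof}
We may assume that $\Lambda$ is not empty. Let
$I_1\subset I_2\subset\cdots\subset I_s$ be its distinct nonempty rows, viewed
as subsets of $I$. Let $J_i\subseteq J$ be the set of rows that contain $I_i$.
Then $J_1\supset\cdots\supset J_s$. Each $J_i$ is an intersection of columns,
so it is an interval. Consider the rectangles
\begin{equation}\label{rectangles}
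I_1\times J_1,\quad I_1\times J_2,\quad I_2\times J_2,\quad I_2\times J_3,
\quad\dots,\quad I_s\times J_s .
\end{equation}
Along this list the sets of columns increase and the sets of rows decrease.
Hence any two of the rectangles, equal or not, form a cross. Their dimensions
are not affected by a rearrangement.

For a chain $C$, the indices $i$ with $C\subseteq I_i\times J_i$ form an
interval. This interval is nonempty exactly when $C$ is a chain of $\Lambda$.
Writing $\chi$ for the indicator of a statement, we get
$$
\chi(C\text{ is a chain of }\Lambda)
=\sum_{i=1}^{s}\chi(C\subseteq I_i\times J_i)
-\sum_{i=1}^{s-1}\chi(C\subseteq I_i\times J_{i+1}).
$$
Multiply this identity by the same identity for $C'$. The required number
becomes a signed sum, over pairs of rectangles from \eqref{rectangles}, of the
numbers in Propositions \ref{same} and \ref{opposite}.
\end{proof}

A \emph{filling} of $\Lambda$ is a subset of its cells, usually displayed by
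writing $1$ in these cells and $0$ elsewhere. For a filling $U$, let $inc_k(U)$
and $dec_k(U)$ be the numbers of increasing and decreasing $k$-chains of
$\Lambda$ contained in $U$. For $S\subseteq I$ and $T\subseteq J$, let
$\Lambda(S,T,m)$ be the set of fillings with $m$ cells that meet exactly the
columns in $S$ and exactly the rows in $T$.

\begin{thm}\label{fillings}
For every polynomial $P$ of total degree at most two, the sum
$$\sum_{U\in\Lambda(S,T,m)}P\big(inc_2(U),dec_2(U),inc_3(U),dec_3(U),\dots\big)$$
is invariant under rearrangement.
\end{thm}

\begin{proof}
Since $inc_0=1$, it is enough to take for $P$ a product of two statistics that
count chains of lengths $k,l\ge0$. The sum of this product over all fillings of
$\Lambda$ with $m$ cells is
$$\sum_{C,C'}\binom{|\Lambda|-|C\cup C'|}{m-|C\cup C'|},$$
which is invariant by Theorem \ref{pairs}.

For $S'\subseteq S$ and $T'\subseteq T$, the set $\Lambda\cap(S'\times T')$ is
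a moon polyomino in $S'\times T'$. Its chains are the chains of $\Lambda$ that
it contains, and a rearrangement of $\Lambda$ restricts to a rearrangement of
it. So the sum over all fillings $U\subseteq S'\times T'$ with $m$ cells is
invariant. The theorem follows by inclusion-exclusion on $S'$ and $T'$.
\end{proof}

\section{Crossings and nestings of graphs}

We now translate Theorem \ref{fillings} into a statement on graphs, list its
special cases, and show by examples that it is sharp.

For subsets $S$ and $T$ of $[n]$, let $\mg_n(S,T,m)$ be the set of graphs on
$[n]$ with $m$ arcs whose set of lefthand endpoints is $S$ and whose set of
righthand endpoints is $T$.

\begin{thm}\label{main}
Every set $\mg_n(S,T,m)$ is quadratically symmetric.
\end{thm}

\begin{proof}
Let $\Lambda=\{(i,j):1\le i<j\le n\}$. This is a moon polyomino, and
$\mg_n(S,T,m)=\Lambda(S,T,m)$. A chain is a chain of $\Lambda$ exactly when all
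its lefthand endpoints precede all its righthand endpoints. Hence
$inc_k=cr_k$ and $dec_k=ne_k$. Reversing the order of the rows is a
rearrangement which interchanges $inc_k$ and $dec_k$ for every $k$. Now apply
Theorem \ref{fillings}.
\end{proof}

A set partition is represented by joining consecutive elements of each block.
These are the graphs in which all lefthand endpoints are distinct and all
righthand endpoints are distinct. A linked partition is represented by joining
the least element of each block to the other elements of that block. These are
the graphs in which all righthand endpoints are distinct. For linked cycles we
need only the following fact from \cite[Section 4]{CWY}. The linear
representation identifies the set $LC_n(\ml)$ of linked cycles with vertex
labeling $\ml$ with the set of all matchings having certain prescribed lefthand
and righthand endpoints.

\begin{cor}\label{families}
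The following sets are quadratically symmetric.
\begin{enumerate}
\item The matchings with given lefthand and righthand endpoints, and each set
$LC_n(\ml)$ of linked cycles.
\item The partitions of $[n]$ with given sets of minimal and maximal block
elements.
\item The linked partitions of $[n]$ with given sets of lefthand and righthand
endpoints, multiplicities being ignored.
\item The graphs on $[n]$ with a given number of arcs.
\end{enumerate}
\end{cor}

\begin{proof}
The first two sets are of the form $\mg_n(S,T,m)$ with $m=|S|=|T|$. The third
is of this form with $m=|T|$. The fourth is a disjoint union of such sets, and
quadratic symmetry is preserved by disjoint unions.
\end{proof}

In the fourth case even $cr_2$ and $ne_2$ need not be equidistributed. The five
diagonals of a pentagon have five $2$-crossings, whereas the five $2$-nestings
of the complete graph on $[5]$ involve six arcs.

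Crossings are invariant under rotation of the vertices and nestings are not.
Theorem \ref{main} lets us use the rotation for nestings as well. Let $\mm_n$
be the set of complete matchings of $[2n]$, and put $(-1)!!=1$.

\begin{cor}
For $k,l\ge2$ and $0\le r\le\min(k,l)$, let $N_r=k+l-r$. Put
$$
a_0=\binom{2k+2l}{2k},\qquad
a_r=\frac{N_r}{r}\,[x^{k-r}y^{l-r}]\big((1-x-y)^2-4xy\big)^{-r/2}
\quad(r\ge1).
$$
Then
$$
\sum_{\mm_n}ne_k\,ne_l=\sum_{\mm_n}cr_k\,cr_l
=\sum_{r:\,N_r\le n}a_r\binom{2n}{2N_r}(2n-2N_r-1)!! .
$$
\end{cor}

\begin{proof}
It suffices to show that $a_r$ counts the pairs of a $k$-crossing and an
$l$-crossing whose union is a complete matching of $[2N_r]$. For $r=0$ we only
choose the vertices of the first crossing.

For $r\ge1$, place the vertices on a circle. By rotation, a proportion $r/N_r$
of the pairs have the vertex $1$ on a common arc. The $r$ common arcs divide
the circle into $r$ pairs of opposite sectors, and every other arc joins two
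opposite sectors. Suppose that a pair of sectors receives $i$ arcs of the first
crossing and $j$ arcs of the second. Their endpoints can be interleaved in
$\binom{i+j}{i}^2$ ways. The claim now follows from the classical identity
$\sum_{i,j}\binom{i+j}{i}^2x^iy^j=((1-x-y)^2-4xy)^{-1/2}$.
\end{proof}

From now on $I_k(w)$ denotes the number of strictly increasing subsequences of
length $k$ in a word $w$.

\begin{ex}
\emph{The degree cannot be raised to three.} Consider the matchings with
$S=\{1,2,3,4,6\}$ and $T=\{5,7,8,9,10\}$. Let $c$ be the number of elements of
$[4]$ larger than the partner of $5$. List the other four arcs by their
lefthand endpoints, and let $w\in\mathfrak{S}_4$ record the relative order of
their righthand endpoints. Then
$$cr_2=c+I_2(w),\qquad cr_3=I_3(w)+I_2(w_{4-c}\cdots w_3).$$
If instead $c$ counts the smaller elements of $[4]$ and $w$ records the reverse
order, then
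$$ne_2=c+I_2(w),\qquad ne_3=I_3(w)+I_2(w_1\cdots w_c).$$
The two descriptions differ only for $c=2$. Hence
$$
\sum cr_2\,cr_3^2-\sum ne_2\,ne_3^2
=\sum_{w_1>w_2}(2+I_2)(2I_3+1)-\sum_{w_2>w_3}(2+I_2)(2I_3+1).
$$
Each range has $12$ terms, and $\sum I_2=30$ over each. The words with $I_3>0$
are $4123,3124,2134$ in the first range and $2314,1423,1324$ in the second. So
$\sum I_3=4$ over each, while $\sum I_2I_3$ equals $17$ and $18$ respectively.
The difference is therefore $-2$.
\end{ex}

\begin{ex}
\emph{Multiplicities cannot be prescribed.} By \cite{CWY}, the pair
$(cr_2,ne_2)$ is symmetric over linked partitions even when the multiset of
lefthand endpoints is given. Take the multiset $\{1,1,2,3,5\}$ and
$T=\{4,6,7,8,9\}$. Let $v$ be the partner of $4$, and let $w$ be the word of
partners of $6,7,8,9$.

We have $cr_3=I_3(w)+X$, where $X=1$ if $v=1$ and $2$ precedes $3$ in $w$, and
$X=0$ otherwise. After reversing $w$ we have $ne_3=I_3(w)+Y$, where $Y$ is the
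number of $1$'s preceding $2$ if $v=3$, and $Y=0$ otherwise. A direct count
gives $\sum X^2=12$, $\sum XI_3=12$, $\sum Y^2=20$ and $\sum YI_3=6$. Thus
$\sum cr_3^2-\sum ne_3^2=36-32=4$.
\end{ex}

\section{Distributions over matchings}

We turn from moments to distributions. Exact symmetry fails for every $k\ge3$,
but Theorem \ref{main} is strong enough to give symmetry in the limit.

\subsection{Failure of equidistribution}

The \emph{inversion graph} of a permutation joins two entries when they form
an inversion. Its connected components are the \emph{blocks} of the
permutation, that is, the summands in its finest decomposition as a direct sum.
We write $P_5$ for the path with five vertices.

\begin{thm}\label{different}
For every $k\ge3$ and all sufficiently large $n$, the statistics $cr_k$ and
$ne_k$ have different distributions over $\mm_n$. More precisely, let
$\Omega$ be the set of integers $z$ with
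$$
\left|\,z-\binom nk+4\binom{n-2}{k-2}-3\binom{n-3}{k-3}\right|
<\frac12\binom{n-3}{k-3}.
$$
Then $cr_k\in\Omega$ for exactly $2n(n-4)$ matchings, and $ne_k\in\Omega$ for
exactly $2n(n-4)-4$ matchings.
\end{thm}

\begin{proof}
For $M\in\mm_n$ define two graphs whose vertices are the arcs of $M$. In
$\Gamma_c(M)$ two arcs are adjacent if they do not cross, and in $\Gamma_e(M)$
they are adjacent if they do not nest. Then $cr_k(M)$ and $ne_k(M)$ are the
numbers of independent $k$-sets in these two graphs.

Let $\Gamma$ be a graph with $n$ vertices and $e\le5$ edges. Let $\gamma$ be
its number of pairs of adjacent edges minus its number of triangles. By
inclusion-exclusion, its number of independent $k$-sets is
$$\binom nk-e\binom{n-2}{k-2}+\gamma\binom{n-3}{k-3}+O(n^{k-4}).$$
Adding edges cannot increase this number. So for large $n$, an arbitrary graph
on $n$ vertices has this number in $\Omega$ if and only if $e=4$ and
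$\gamma=3$. Among the eleven graphs with four edges and no isolated vertices,
only $P_5$ and the disjoint union $K_{1,3}+K_2$ have $\gamma=3$. We count the
matchings that give these two graphs, apart from isolated vertices.

The blocks with inversion graph $K_2$, $K_{1,3}$ or $P_5$ are listed in the
following table. Its last row is explained below.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
inversion graph & $K_2$ & $K_{1,3}$ & $P_5$\\ \hline
blocks $\sigma$ & $21$ & $2341,\ 4123$ & $24153,\ 31524$\\ \hline
$N(\sigma)$ & $2$ & $4,\ 4$ & $3,\ 3$\\ \hline
\end{tabular}
\end{center}

\emph{Crossings.} Place the vertices on a circle, and mark an endpoint of an
arc that crosses all the others. Read both sides of this arc in cyclic order,
starting from the mark. The other arcs define a permutation
$\sigma\in\mathfrak{S}_{n-1}$, and two of them fail to cross exactly when they
form an inversion. The position of the mark and the permutation are arbitrary,
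and they determine the marked matching.

For $P_5$ there are $2(n-5)$ permutations, and each matching has $2(n-5)$
possible marks. This gives $2n$ matchings. For $K_{1,3}+K_2$ there are
$2(n-5)(n-6)$ permutations and $2(n-6)$ marks. This gives $2n(n-5)$ matchings.
The total is $2n(n-4)$.

\emph{Nestings.} Number the arcs $1,\dots,n$ by their lefthand endpoints from
right to left. Let $\sigma_t$ be the arc that ends at the $t$-th righthand
endpoint from the left. Then $\Gamma_e(M)$ is the inversion graph of $\sigma$.
Let $\lambda_t$ be the number of lefthand endpoints after the $t$-th righthand
endpoint. The matchings with a given $\sigma$ correspond bijectively to the
sequences
$$\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_n\ge0,\qquad \lambda_t<\sigma_t .$$
Denote their number by $N(\sigma)$. Since $\lambda_t=0$ from the position of
the entry $1$ onwards, $N(\sigma)$ depends only on the first block of $\sigma$.
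It equals $1$ when that block is a single entry, and its other relevant values
are those in the table.

Distinguishing the cases by the first block, we find
$2\big(3+(n-5)\big)=2n-4$ matchings for $P_5$. For $K_{1,3}+K_2$ we find
$$2\big(4(n-5)+2(n-5)+(n-5)(n-6)\big)=2n(n-5)$$
matchings. The total is $2n(n-4)-4$.
\end{proof}

\subsection{Symmetry in the limit}

Normal limit laws are known for $cr_2$ over all matchings \cite{FN} and for arc
patterns over all set partitions \cite{Feray}. Here the endpoints are
prescribed in an arbitrary way, so the result applies equally to the sets
$LC_n(\ml)$.

Let $[2n]$ be the disjoint union of $S$ and $T$, where $|S|=|T|=n$. Suppose
that the set $\mm(S,T)$ of matchings with these lefthand and righthand
endpoints is nonempty. Let $t_1<\cdots<t_n$ be the elements of $T$, and put
$$h_i=|\{s\in S:s<t_i\}|-(i-1).$$
Once $t_1,\dots,t_{i-1}$ have been matched, the set $O_i$ of unmatched elements
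of $S$ before $t_i$ has exactly $h_i$ elements. So a uniformly random element
of $\mm(S,T)$ is obtained by matching each $t_i$ in turn to a uniformly random
element of $O_i$. Let $\mu_k$ be the common mean of $cr_k$ and $ne_k$.

\begin{thm}\label{limit}
Fix $K\ge2$. For each $n$ choose any such pair $(S,T)$ and a uniformly random
matching in $\mm(S,T)$, and let
$$
Z_n=\left(\frac{cr_k-\mu_k}{n^{k-1/2}},\
\frac{ne_k-\mu_k}{n^{k-1/2}}\right)_{2\le k\le K}.
$$
Every subsequence of $(Z_n)$ has a further subsequence that converges in
distribution. Every limit is a centered Gaussian vector whose law is invariant
under interchanging all crossing coordinates with the corresponding nesting
coordinates. If $\max_i h_i\ge\delta n$ for some fixed $\delta>0$, then every
coordinate of the limit has positive variance.
\end{thm}

\begin{proof}
Let $X$ be a fixed linear combination of the statistics $cr_k/n^{k-1/2}$ and
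$ne_k/n^{k-1/2}$ with $2\le k\le K$. The defining inequalities of crossings and
nestings make sense for any bijection $M$ from $S$ to $T$, so $X(M)$ is defined
for all such bijections. For $a,b\in S$, let $\tau_{ab}$ exchange the roles of
$a$ and $b$. Each statistic is a sum over the $k$-subsets of $S$. Only
$O(n^{k-1})$ of these meet a given pair, and only $O(n^{k-2})$ meet each of two
disjoint pairs. Hence there is a constant $\kappa$ such that, for distinct
$a,b,c,d$,
\begin{align}
|X(M)-X(\tau_{ab}M)|&\le \kappa n^{-1/2},\label{first}\\
|X(M)-X(\tau_{ab}M)-X(\tau_{cd}M)+X(\tau_{ab}\tau_{cd}M)|
&\le \kappa n^{-3/2}.\label{second}
\end{align}

\emph{The martingale.} Reveal the partners of $t_1,t_2,\dots$ in turn, and write
$X-\E X=\sum_i D_i$ as the corresponding sum of martingale differences. Let $Q$
be a matching of $t_1,\dots,t_{i-1}$. For $a\in O_i$, let $Q+a$ be its
extension by the arc $(a,t_i)$. For $a,b\in O_i$, the map $\tau_{ab}$ is a
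bijection from the completions of $Q+a$ to those of $Q+b$. Thus
\begin{equation}\label{delta}
\Delta_Q(a,b):=\E[X\mid Q+a]-\E[X\mid Q+b]
=\E\big[X(M)-X(\tau_{ab}M)\mid Q+a\big].
\end{equation}
By \eqref{first}, both $|\Delta_Q(a,b)|$ and $|D_i|$ are at most
$\kappa n^{-1/2}$. In particular $\Var X\le\kappa^2$. The conditional variance
of $D_i$ is
$$v_i=\frac1{2h_i^2}\sum_{a,b\in O_i}\Delta_Q(a,b)^2 .$$
Put $V=\sum_i v_i$, so that $\E V=\Var X$.

\emph{Concentration of $V$.} Fix $j$, a matching $P$ of $t_1,\dots,t_{j-1}$,
and distinct $c,d\in O_j$. Let $M$ be a completion of $P+c$, and let
$M'=\tau_{cd}M$. For $i\le j$ we have $v_i(M)=v_i(M')$.

Let $i>j$, and let $Q$ and $Q'$ be the restrictions of $M$ and $M'$ to
$t_1,\dots,t_{i-1}$. The set $O_i(M')$ is obtained from $O_i(M)$ by replacing
$d$, if it is present, by $c$. For $a\in O_i(M)\setminus\{d\}$, the map
$\tau_{cd}$ is a bijection from the completions of $Q+a$ to those of $Q'+a$. By
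\eqref{second} and \eqref{delta},
$$|\Delta_Q(a,b)-\Delta_{Q'}(a,b)|\le \kappa n^{-3/2}
\qquad\text{for } a,b\in O_i(M)\setminus\{d\}.$$
At most $2h_i$ ordered pairs involve $d$. Therefore
$$|v_i(M)-v_i(M')|\le\frac{\kappa^2}{n^2}
+\frac{\kappa^2}{n}\cdot\frac{\chi(d\in O_i(M))}{h_i}.$$
Given $P+c$, the mean of $\chi(d\in O_i(M))/h_i$ is the probability that $d$ is
matched to $t_i$. These probabilities add up to $1$ over $i>j$. Hence
$$\big|\,\E[V\mid P+c]-\E[V\mid P+d]\,\big|\le 2\kappa^2/n .$$
So the $n$ martingale differences of $V$ are bounded by $2\kappa^2/n$, and
$\Var V\le4\kappa^4/n$.

\emph{The limit.} The covariance matrices of the $Z_n$ are bounded. Pass to a
subsequence along which they converge. Then $\Var X$ tends to some $\rho\ge0$,
and $V\to\rho$ in probability. We use the martingale central limit theorem
\cite[Corollary 3.1]{HH} in the following form. If the differences of a
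martingale array are bounded by constants tending to $0$, and the sum of their
conditional variances tends in probability to a constant $\rho$, then their sum
tends in distribution to the centered normal law with variance $\rho$. This
applies to every $X$. By the Cram\'er--Wold theorem, $Z_n$ converges to a
centered Gaussian vector with the limiting covariance matrix. Such a law is
determined by its covariance matrix, so it is symmetric by Corollary
\ref{families}.

\emph{The variances.} Let $c_i$ be the number of elements of $O_i$ larger than
the partner of $t_i$. The $c_i$ are independent, $c_i$ is uniform on
$\{0,\dots,h_i-1\}$, and $cr_2=\sum_i c_i$. This is the usual encoding behind
the symmetry for $k=2$ \cite{KZ,CWY}. In particular $\Var cr_2\le n^3$.

Let $\sigma\in\mathfrak{S}_{c_i}$ record the order of the partners of these
$c_i$ elements. The number of $k$-crossings whose first righthand endpoint is
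$t_i$ equals $Y_i=I_{k-1}(\sigma)$. Permuting the partners of the $c_i$
elements does not change $cr_2-I_2(\sigma)$. Indeed, any other arc ends no
later than $t_i$, or begins before all these elements, or begins after all of
them. In the first case its crossings with their arcs depend only on the
lefthand endpoints, and in the other two only on the righthand endpoints. So,
given $c_i$, the permutation $\sigma$ is uniform and independent of
$cr_2-I_2(\sigma)$. It follows that
$$\Cov(Y_i,cr_2\mid c_i)=\Cov\big(I_{k-1}(\sigma),I_2(\sigma)\mid c_i\big)\ge0.$$
The inequality holds because conditioning $\sigma$ to increase on a given set
of positions amounts to sorting those entries, which never decreases $I_2$.

Now $\E[Y_i\mid c_i]=\binom{c_i}{k-1}/(k-1)!$, and $\E[cr_2\mid c_i]-c_i$ is
constant. Hence
$$
(k-1)!\,\Cov(Y_i,cr_2)\ \ge\ \Cov\left(\binom{c_i}{k-1},c_i\right)
=\frac{(k-1)(h_i+1)}{2(k+1)h_i}\binom{h_i}{k}\ \ge\ \frac16\binom{h_i}{k}.
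$$
Since $h_{i+1}\ge h_i-1$ and $h_n=1$, every integer from $1$ to $h=\max_i h_i$
occurs among the $h_i$. Summing over $i$ gives
$$\Cov(cr_k,cr_2)\ge\frac1{6(k-1)!}\binom{h+1}{k+1}.$$
If $h\ge\delta n$, the Cauchy--Schwarz inequality shows that $\Var cr_k$ is at
least a positive constant times $n^{2k-1}$ for large $n$. Finally,
$\Var ne_k=\Var cr_k$ by Corollary \ref{families}.
\end{proof}

\end{document}
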